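\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{Critical adsorption of polymers in a medium with long-range
correlated disorder: surface exponents to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface critical exponents of a polymer in a medium with disorder
correlations $\sim x^{-a}$ have been known only to one-loop order. We obtain
them to second (two-loop) order in $\epsilon=4-d$ and $\delta=4-a$, for the
semi-infinite $m$-vector model with arbitrary $m$, at both the special and
the ordinary transition. For a polymer ($m\to0$) at the adsorption threshold,
$\eta_\parallel=-\delta/2+\delta(\epsilon+2\delta)/8$, and the crossover
exponent is $\Phi=1/2-\delta/8-3\epsilon\delta/16+(4\pi^2+5)\delta^2/32$.
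We also find the terms linear in $\delta$ to all orders in $\epsilon$, and
the second-order exponents of grafted stars with any number of arms. Weak
disorder drives a polymer to this fixed point for $d<a<2/\nu_0$, where
$\nu_0$ is the pure exponent, but not for $a<d$.
\end{abstract}

\maketitle

Gels, porous glasses and other real host media contain frozen
inhomogeneities that may be correlated over large distances. Such
correlations can change the universality class of a polymer chain, and with
it the laws of its adsorption on a wall. So far the surface exponents of the
new class have been calculated only in the lowest approximation. We address
two questions: what are these exponents at the next order, and for which
media do they hold?

A long flexible chain in a good solvent is described by the $m\to0$ limit of
the $O(m)$ vector model \cite{deGennes}. For $N\to\infty$ monomers its size
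and partition function behave as
\be
\langle R^2\rangle\sim N^{2\nu},\qquad Z_N\sim q^NN^{\gamma-1}.\label{RZ}
\ee
When one end or both ends lie on a wall, $\gamma$ is replaced by $\gamma_1$
or $\gamma_{11}$. A repulsive wall corresponds to the ordinary transition.
The adsorption threshold corresponds to the special transition, where the
number of contacts with the wall grows as $N^\Phi$ \cite{EKB}. In the
half-space ${\bf x}=({\bf r},z\geq0)$ the Hamiltonian is
\be
H=\int_{z>0}d^dx\Big[\frac12|\nabla\vec\phi|^2
+\frac12\big(\tau_0+\delta\tau({\bf x})\big)\vec\phi^{\,2}
+\frac{v_0}{4!}(\vec\phi^{\,2})^2\Big]
+\frac{c_0}{2}\int_{z=0}d^{d-1}r\,\vec\phi^{\,2}.\label{H}
\ee
The quenched field $\delta\tau$ is Gaussian, with zero mean and covariance
$g({\bf x}-{\bf x}')$. The Fourier transform of $g$, and $g$ itself at
$x\neq0$, are
\be
\tilde g(k)=\frac13\big(u_0+w_0k^{a-d}\big),\qquad
g(x)=\frac{w_0}{3}\,
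\frac{2^{a-d}\,\Gamma(\frac a2)}{\pi^{d/2}\,\Gamma(\frac{d-a}{2})}\,
\frac{1}{x^{a}}.\label{g}
\ee
Averaging over the disorder with $n\to0$ replicas gives
\be
H_{eff}=\sum_{\alpha=1}^nH[\vec\phi_\alpha]\big|_{\delta\tau=0}
-\frac18\sum_{\alpha,\beta=1}^n\int_{z,z'>0}d^dx\,d^dx'\,
g({\bf x}-{\bf x}')\,\vec\phi_\alpha^{\,2}({\bf x})\,
\vec\phi_\beta^{\,2}({\bf x}').\label{Heff}
\ee
For $m\to0$ this model generates the disorder-averaged partition functions
of the chain, and $-g$ acts as a pair potential between monomers.

Weak uncorrelated disorder does not change the exponents of a polymer
\cite{Kim}. For correlated disorder in the bulk, Weinrib and Halperin
\cite{WH} found a long-range (LR) fixed point by expanding in $\epsilon=4-d$
and $\delta=4-a$. Their relation $\nu=2/a$ holds to all orders \cite{HN}, and
the bulk exponent $\eta$ is known to second order \cite{KR}. Chains and stars
in the bulk were studied by Blavats'ka, von Ferber and Holovatch
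\cite{BFH,BFH2}.

For pure systems with a surface, the two-loop exponents were found in
Refs.~\cite{DDord,DDsp} (see the review \cite{D86}). Uncorrelated bulk
disorder was included in Ref.~\cite{OO}, and correlated disorder at or near
the surface in Ref.~\cite{US}. The work closest to ours is that of Usatenko
and Ciach \cite{UC1,UC2}. They treated the special transition of the model
(\ref{Heff}) for $m\to0$ at one-loop order. We know of no calculation for
this model beyond that order.

Here we carry the expansion to second order, for all $m$ and for both
transitions. The main step is an identity, Eq.~(\ref{main}) below. It reduces
the two-loop problem to the known exponents of the pure model and to one-loop
integrals at $a=4$ in arbitrary dimension, which we evaluate in closed form.
We work in renormalized perturbation theory, so the expansions are understood
as formal power series.

We consider the correlation functions $G^{(I,M)}$ of $I$ bulk fields and $M$
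surface fields $\phi_s$ at the bulk critical point. The free propagator is
\be
G({\bf x},{\bf x}')=\frac{1}{(d-2)\Omega_d}
\Big[|{\bf x}-{\bf x}'|^{2-d}\pm|{\bf x}-\bar{\bf x}'|^{2-d}\Big],\label{G}
\ee
where $\bar{\bf x}'$ is the mirror image of ${\bf x}'$ and
$\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. The upper sign refers to the special
transition, with $\phi_s=\phi|_{z=0}$. The lower sign refers to the ordinary
transition, with $\phi_s=\partial_z\phi|_{z=0}$. Insertions of
$\sum_\alpha\vec\phi_{s,\alpha}^{\,2}$ at the special transition determine
the eigenvalue $y_c=\Phi/\nu$.

The counterterms follow from power counting at $d=a=4$, where $\delta\tau$ is
a field of dimension two coupled locally to $\phi^2$ \cite{HN}. Graphs whose
only external legs are $\delta\tau$ contain a free replica sum and vanish.
The remaining bulk counterterms are $\phi^2$, $(\nabla\phi)^2$, the two local
quartic vertices, and $\delta\tau\,\phi^2$. The last one is renormalized in
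the same way as $\tau_0\phi^2$, because $H$ depends only on
$\tau_0+\delta\tau$. The nonlocal kernel needs no counterterm of its own. On
the wall only operators of dimension at most three are generated. Since
$\delta\tau\,\phi^2$ and $\phi^4$ have dimension four, the surface
counterterms have the same form as in the pure model \cite{D86}.

We fix all renormalization factors by normalization conditions at momenta of
order $\mu$, and split the disorder vertex as
\be
u_0+w_0k^{a-d}=\big(u_0+w_0\mu^{a-d}\big)+(a-d)\,w_0\mu^{a-d}D(k/\mu),
\qquad D(y)=\frac{y^{a-d}-1}{a-d}.\label{split}
\ee
With $K_d=\Omega_d/(2\pi)^d$, the renormalized couplings are, to lowest
order,
\be
v=\frac{K_d}{2}v_0\mu^{-\epsilon},\qquad
u=\frac{K_d}{2}\big(u_0\mu^{-\epsilon}+w_0\mu^{-\delta}\big),\qquad
b=\frac{K_d}{3}(a-d)\,w_0\mu^{-\delta}.\label{coup}
\ee
Beyond that order, $v$ and $u$ are defined by the bulk four-point vertex at
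the symmetric point with momentum transfers $\mu$. The coupling $b$ is
renormalized by the square of the factor that renormalizes $\tau_0$. By
Eq.~(\ref{g}), $g(x)\simeq-4b\mu^\delta x^{-a}$ for small $\epsilon$ and
$\delta$, so $b$ measures the amplitude of the correlations in real space.
The real-space amplitude has also been used as a coupling in two dimensions
\cite{CPS}.

The function $D(y)$ is entire in $a-d$ and becomes $\ln y$ at $a=d$. It
therefore does not alter the power counting, and the subtracted integrals of
any given order converge uniformly near $\epsilon=\delta=0$. Hence {\it the
renormalization group (RG) functions are power series in $v,u,b$ with
coefficients analytic at $\epsilon=\delta=0$}. This is the reason for using
normalization conditions rather than minimal subtraction, as in other
problems with two regulators \cite{AHKV}. At $b=0$ the RG functions are those
of the model with local interactions only. We count $\epsilon,\delta,v,u$ as
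quantities of first order and $b$ as one of second order, and write $O_3$ for
terms of third and higher order.

The renormalized functions satisfy
\be
\Big[\mu\partial_\mu+\beta_v\partial_v+\beta_u\partial_u+\beta_b\partial_b
+\frac I2\eta+\frac M2\eta_s\Big]G_R^{(I,M)}=0.
\ee
At a fixed point $\eta_s$ equals $\eta_\parallel^{sp}$ or
$\eta_\parallel^{ord}-2$. Let $\theta(v,u,b)$ be the RG function whose
fixed-point value is $2-1/\nu$. In our variables the bulk $\beta$ functions
\cite{WH,HN} are
\bea
\beta_v&=&v\Big[-\epsilon+\frac{m+8}{3}v-4u\Big]+O_3,\nonumber\\
\beta_u&=&u\Big[-\epsilon+\frac{2(m+2)}{3}v-\frac83u\Big]+\frac32b+O_3,
\label{beta}\\
\beta_b&=&(2\theta-\delta)\,b.\nonumber
\eea
The linear terms follow from Eq.~(\ref{coup}), and the quadratic ones are
those of the local model. The last equation is exact.

Let $\lambda_{ijkl}$ be the symmetric tensor of the local quartic interaction
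$v\sum_\alpha(\vec\phi_\alpha^{\,2})^2-u(\sum_\alpha\vec\phi_\alpha^{\,2})^2$.
Its contractions $\lambda_{ijkk}=T\delta_{ij}$ and
$\lambda_{iklp}\lambda_{jklp}=S\delta_{ij}$ are, at $n=0$,
\be
T=\frac{(m+2)v-2u}{3},\qquad S=\frac{(m+2)(v^2-2uv)+2u^2}{3},
\ee
and $\theta=T$ to first order. Equations (\ref{beta}) give
$\beta_T=-\epsilon T+T^2+2S-b+O_3$. Thus at every fixed point
\be
b=T^2+2S-\epsilon T+O_3.\label{fp}
\ee
At the LR fixed point $\theta=\delta/2$ exactly, which means $\nu=2/a$. To
leading order
\bea
v^*&=&\frac{3(3\delta-\epsilon)}{5m+4},\qquad
u^*=\frac{3[(m+8)\delta-2(m+2)\epsilon]}{4(5m+4)},\nonumber\\
b^*&=&\frac{[(m+8)\delta-2(m+2)\epsilon]\,[3m\epsilon-4(m-1)\delta]}
{2(5m+4)^2}.\label{bstar}
\eea
So $b^*$ is indeed of second order, and the poles at $\delta=\epsilon$ that
appear in the usual variables are absent. We shall not need the corrections
to Eq.~(\ref{bstar}).

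We now derive the identity. Let $X$ be one of the RG functions $\theta$,
$\eta$, $\eta_\parallel^{sp}$, $\eta_\parallel^{ord}-2$, $y_c-1$. Each is
determined by graphs with two external legs and at most one insertion, which
is proportional to the unit matrix in the field indices. Denote by
$W P_X(\epsilon,\delta)$ the one-loop contribution to $X$ of the pair
potential
\be
\tilde V(k)=W\mu^\delta K_d^{-1}k^{a-d}.\label{V}
\ee
The LR part of $-\tilde g$ is of this form, with $(\delta-\epsilon)W=b$. A
contact potential is the case $\delta=\epsilon$. The complete term of $X$
linear in the couplings is therefore
\be
(T-W)P_X(\epsilon,\epsilon)+WP_X(\epsilon,\delta)
=TP_X(\epsilon,\epsilon)+b\,\partial_\delta P_X(0,0)+O_3.
\ee
Terms containing $bv$, $bu$ or $b^2$ are $O_3$. The terms quadratic in
$\lambda$ are needed only at $\epsilon=\delta=0$. A two-index contraction of
two symmetric tensors $\lambda$ is either $T^2\delta_{ij}$ or $S\delta_{ij}$.
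Consequently
\be
X=TP_X(\epsilon,\epsilon)+b\,\partial_\delta P_X(0,0)+l_XT^2+s_XS+O_3,
\label{X1}
\ee
where the numbers $l_X$ and $s_X$ do not depend on $m$.

At a fixed point we may insert Eq.~(\ref{fp}). Its term $-\epsilon T$ cancels
the dependence of $P_X(\epsilon,\epsilon)$ on the second argument, and
\be
X=TP_X(\epsilon,0)+l'_XT^2+s'_XS+O_3\label{X2}
\ee
with new constants. We use this equation for $X=\theta$ to eliminate $T$. The
term linear in $\theta$ is then $R_X(\epsilon)\theta$, where
\be
R_X(\epsilon)=P_X(\epsilon,0)/P_\theta(\epsilon,0).
\ee
Finally we expand $R_X$ and use Eq.~(\ref{fp}) in the form
$\epsilon\theta=\theta^2+2S-b+O_3$. The result is
\be
X=R_X(0)\,\theta+A_X\theta^2+B_XS-R_X'(0)\,b+O_3.\label{main}
\ee
{\it The constants $A_X$ and $B_X$ are the same for all $m$ and for all these
fixed points.} They can therefore be read off from the pure model.

At $\delta=0$ the coupling $W$ is dimensionless. Then $P_X(\epsilon,0)$ is the
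coefficient of a one-loop logarithm and does not depend on the normalization
conditions. In Appendix 1 we find $P_\theta(\epsilon,0)=4/d$ and
\be
R_\eta=\frac\epsilon4,\qquad
R_{\eta_\parallel^{sp}}=R_{\eta_\parallel^{ord}-2}=-\frac d4,\qquad
R_{y_c-1}=-\frac{d}{4(d-3)}.\label{R}
\ee
Thus $R_X'(0)=1/4$ for the first three exponents, and $R_X'(0)=-3/4$ for the
last.

The exponents of the pure model are, up to $O(\epsilon^3)$
\cite{DDord,DDsp,D86},
\bea
\theta&=&\frac{m+2}{m+8}\epsilon+\frac{(m+2)(13m+44)}{2(m+8)^3}\epsilon^2,
\qquad\eta=\frac{m+2}{2(m+8)^2}\epsilon^2,\nonumber\\
\eta_\parallel^{sp}&=&-\frac{m+2}{m+8}\epsilon
+\frac{5(m+2)(4-m)}{2(m+8)^3}\epsilon^2,\nonumber\\
\eta_\parallel^{ord}&=&2-\frac{m+2}{m+8}\epsilon
-\frac{(m+2)(17m+76)}{2(m+8)^3}\epsilon^2,\label{pure}\\
\Phi&=&\frac12-\frac{m+2}{4(m+8)}\epsilon
+\frac{(m+2)[8\pi^2(m+8)-(m^2+35m+156)]}{8(m+8)^3}\epsilon^2,\nonumber
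\eea
and $y_c=(2-\theta)\Phi$. At the pure fixed point $b=0$ and
$S=3(m+2)\epsilon^2/(m+8)^2$. As functions of $m$, the leading terms of
$\theta^2$ and $S$ are linearly independent, so Eqs.~(\ref{pure}) determine
$A_X$ and $B_X$ uniquely. In each case $A_X=0$, and Eq.~(\ref{main}) becomes
\bea
\eta&=&\frac16S-\frac14b,\qquad\qquad\quad\;\;
\eta_\parallel^{sp}=-\theta+\frac43S-\frac14b,\nonumber\\
\eta_\parallel^{ord}&=&2-\theta-\frac23S-\frac14b,\qquad
y_c=1-\theta+\Big(\frac{2\pi^2}{3}-1\Big)S+\frac34b.\label{general}
\eea

At the LR fixed point $\theta=\delta/2$, and Eq.~(\ref{fp}) gives
$S=b^*/2+\delta(2\epsilon-\delta)/8$. We obtain {\it the surface exponents to
second order for arbitrary $m$}:
\bea
\eta_\parallel^{sp}&=&-\frac\delta2+\frac{\delta(2\epsilon-\delta)}{6}
+\frac{5}{12}b^*+O_3,\nonumber\\
\eta_\parallel^{ord}&=&2-\frac\delta2-\frac{\delta(2\epsilon-\delta)}{12}
-\frac{7}{12}b^*+O_3,\label{resm}\\
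\frac\Phi\nu&=&1-\frac\delta2+\frac{2\pi^2-3}{24}\,\delta(2\epsilon-\delta)
+\frac{4\pi^2+3}{12}\,b^*+O_3,\nonumber
\eea
with $b^*$ given by Eq.~(\ref{bstar}). In the polymer limit
$b^*=\delta(2\delta-\epsilon)/2$, so that
\bea
\eta_\parallel^{sp}&=&-\frac\delta2+\frac{\delta(\epsilon+2\delta)}{8}+O_3,
\nonumber\\
\eta_\parallel^{ord}&=&2-\frac\delta2+\frac{\delta(\epsilon-4\delta)}{8}+O_3,
\label{res0}\\
\Phi&=&\frac12-\frac\delta8-\frac{3\epsilon\delta}{16}
+\frac{4\pi^2+5}{32}\,\delta^2+O_3.\nonumber
\eea
The remaining exponents follow from scaling relations (Appendix 3).

For $m=0$ only the combination $T=2(v-u)/3$ of the local couplings enters,
and $T^*$ and $b^*$ vanish at $\delta=0$. To first order in $\delta$ at fixed
$\epsilon$, the condition $\beta_T=0$ reads $b=-\epsilon T$, that is, $T=W$.
Hence $X=R_X(\epsilon)\delta/2+O(\delta^2)$, and to all orders in $\epsilon$
\be
\eta_\parallel^{sp}=-\frac{d\,\delta}{8}+O(\delta^2),\quad
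\eta_\parallel^{ord}=2-\frac{d\,\delta}{8}+O(\delta^2),\quad
\frac\Phi\nu=1-\frac{d\,\delta}{8(d-3)}+O(\delta^2).\label{alld}
\ee

The exponents (\ref{resm}) join those of the pure model at $a=2/\nu_0$ by
construction. Two further checks test the terms proportional to $b$.

First, Eq.~(\ref{general}) gives the bulk exponent
\be
\eta=\frac{8m(m+2)\epsilon^2+(m-4)^2\,\delta(2\epsilon-3\delta)}
{16(5m+4)^2}+O_3.\label{eta}
\ee
At $m=0$ this is the result of the direct two-loop calculation of
Ref.~\cite{KR}. For general $m$ the only difference is that the arXiv text of
that paper reads $(m+4)^2$ in place of $(m-4)^2$. We take this to be a
misprint, since only $(m-4)^2$ reproduces the pure value of $\eta$ at
$\delta=2(m+2)\epsilon/(m+8)$.

Second, at the ordinary transition the operator $(\partial_z\vec\phi)^2$
generates displacements of the wall. In the pure model its dimension is
exactly $d$ \cite{BC}. This must remain true here, because the distribution
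of the disorder is translation invariant. By Eq.~(\ref{main}), the
corresponding function $R_X$ must then vanish at $\epsilon=0$ together with
its derivative. In Appendix 1 we find that it vanishes for every $d$, through
a cancellation between the self-energy and exchange graphs.

The calculation extends to branched polymers. A vertex at which $L$ chains
meet on the wall has a scaling dimension $x_L$. Together with the bulk vertex
exponents, these dimensions determine the configuration exponent of any
grafted network \cite{Dup}. In Appendix 2 we show that
\bea
x_L^{sp}&=&\frac L2\big(d-2+\eta_\parallel^{sp}\big)
+\binom L2\Big[\delta+\frac{\epsilon\delta}{4}
-\frac{2\pi^2+5}{8}\delta^2\Big]-3\delta^2\binom L3+O_3,\nonumber\\
x_L^{ord}&=&\frac L2\big(d-2+\eta_\parallel^{ord}\big)
+\binom L2\Big[\frac\delta2-\frac{\epsilon\delta}{8}
+\frac{\delta^2}{2}\Big]-\frac{\delta^2}{2}\binom L3+O_3.\label{stars}
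\eea

It remains to decide which media are described by these exponents. For $m=0$
we have $S=3T^2/2$, and the leading-order flow in $t=-\ln\mu$ is
\be
\dot T=\epsilon T-4T^2+b,\qquad\dot b=(\delta-2T)\,b.\label{flow}
\ee
By the exact form of $\beta_b$, the sign of $b$ is conserved. Moreover, $b$
is relevant at the pure fixed point precisely when $a<2/\nu_0$, whatever the
sign of $a-d$. To leading order this condition is $\delta>\epsilon/2>0$, and
then $b^*>0$. In the invariant quadrant $T,b>0$, Eqs.~(\ref{flow}) give
\be
\frac{d}{dt}\Big[\Big(T-\frac\delta2\Big)^2+b-b^*\ln b\Big]
=-2\Big(T-\frac\delta2\Big)^2(4T+2\delta-\epsilon)\leq0 .
\ee
The only trajectory in this quadrant that stays on the line $T=\delta/2$ is
the LR fixed point, so this point attracts the whole quadrant. It cannot be
reached from $b<0$. There are thus two cases.

(a) Let $d<a<2/\nu_0$. This interval is not empty, because $d\nu_0<2$ for
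polymers. Weak disorder with $u_0\geq0$ and $w_0>0$ has $b>0$, and {\it its
surface exponents are given by Eqs.~(\ref{res0}) and (\ref{stars})}. This
region of stability was found in Ref.~\cite{BFH}, but was regarded there as
unphysical on the grounds of power counting. However, $\tilde g(k)\geq0$ is a
legitimate covariance. It describes a medium with anticorrelations at large
distances, which for $u_0=0$ is hyperuniform \cite{TS}.

(b) Let $a<d$. Positivity of $\tilde g$ at small $k$ forces $w_0>0$ and hence
$b<0$, so the flow leaves the perturbative region. For small $\epsilon$ and
$\delta$, higher orders cannot change the sign of $b^*$. Here we differ from
Refs.~\cite{BFH,BFH2}, which report an accessible fixed point for $a<d$. The
resummed three-dimensional fixed point of Ref.~\cite{BFH}, on which the
tables of Refs.~\cite{UC1,UC2} rest, does not satisfy $\nu=2/a$.

An elementary bound supports the conclusion in case (b). Consider a lattice
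chain with Gaussian site energies whose covariance obeys
$g(x)\geq g_0(1+x)^{-a}$, with $g_0>0$. The average Boltzmann factor of a
conformation is $\exp[\frac12\sum_{i,j}g({\bf x}_i-{\bf x}_j)]$, apart from
a wall factor $e^{O(N)}$. A single conformation contained in a cube of side
$O(N^{1/d})$ gives
\be
\ln\overline{Z_N}\geq CN^{2-a/d}-C'N,\qquad C>0.
\ee
For $a<d$ the averaged partition function therefore cannot have the form
(\ref{RZ}). The bound says nothing about typical samples or about bounded
disorder.

The expansions do apply to two other systems with $a<d$. Equations
(\ref{res0}) and (\ref{stars}) describe a chain whose monomers repel each
other with a potential $\sim x^{-a}$ \cite{PVG}, for which $b>0$. For magnets
with $m\geq2$, one has $b^*<0$ when $\delta$ exceeds both
$2(m+2)\epsilon/(m+8)$ and $3m\epsilon/[4(m-1)]$. Equations (\ref{resm}) then
describe positively correlated disorder, wherever the bulk fixed point is
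stable \cite{WH}.

\begin{table}[htb]
\caption{\label{tab1}Estimates for a polymer at the adsorption threshold in
$d=3$. The values of $\eta_\parallel$ are the first-order sum, the
second-order sum and the $[1/1]$ Pad\'e approximant $-2\delta/(5+2\delta)$.
The exponents $\gamma_1$ and $\gamma_{11}$ are obtained from this
approximant, $\nu=2/a$ and Eq.~(\ref{eta}).}
\begin{center}
\begin{tabular}{cccccccc}
\hline
~~$a$~~&~~$\nu$~~&~$\eta_\parallel[1/0]$~&~$\eta_\parallel[2/0]$~&
~$\eta_\parallel[1/1]$~&~~$\gamma_1$~~&~~$\gamma_{11}$~~&~$\Phi[1/1]$~\\
\hline
3.4&0.588&$-0.300$&$-0.135$&$-0.194$&1.23&0.70&0.49\\
3.3&0.606&$-0.350$&$-0.140$&$-0.219$&1.28&0.74&0.49\\
3.2&0.625&$-0.400$&$-0.140$&$-0.242$&1.33&0.78&0.49\\
3.1&0.645&$-0.450$&$-0.135$&$-0.265$&1.39&0.82&0.49\\
\hline
\end{tabular}
\end{center}
\end{table}

In three dimensions $\nu_0=0.5876$ \cite{CD}, so case (a) is the interval
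$3<a<3.404$. Table \ref{tab1} gives estimates for it, with Pad\'e
approximants formed in a common scale factor of $\epsilon$ and $\delta$. The
first row lies almost at the boundary with the pure class. It is close to the
published Monte Carlo values $\gamma_1\approx1.23$ and $\Phi=0.484(2)$ for
that class \cite{Gr}. These extrapolations have no controlled error. This
applies especially to $\Phi$, whose second-order coefficient is large, as it
is in the pure model.

The second-order terms are substantial: at $\epsilon=1$ they cancel more than
half of the first-order value of $\eta_\parallel^{sp}$. They also bring in
the first dependence of $\eta_\parallel$ and $\Phi$ on $d$ and $m$ at fixed
$a$. For polymers the dependence on $d$ drops out of the density of free ends
near the wall, $Z_N(z)\sim z^{(\eta_\parallel-\eta)/2}$. To second order this
exponent is $-\delta/4+7\delta^2/32$ at the adsorption threshold, and
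$1-\delta/4-5\delta^2/32$ at a repulsive wall.

\renewcommand{\theequation}{A1.\arabic{equation}}
\section*{Appendix 1}
\setcounter{equation}{0}

We calculate the one-loop logarithms for the potential (\ref{V}) at $a=4$. In
real space it is
\be
V(x)=V_0/x^4,\qquad V_0=2(d-2)(d-4)W.
\ee
We take $d$ slightly above four, where $V$ is locally integrable, and
continue the results analytically in $d$. Power divergences only shift
$\tau_0$ and $c_0$, and are dropped as usual in analytic regularization.
Graphs with a closed loop vanish at $n=0$.

{\it Bulk exponents.} The two-point vertex is
$p^2+\tau+\int\frac{d^dk}{(2\pi)^d}\tilde V(k)/[({\bf k}+{\bf p})^2+\tau]$.
After angular averaging, the term of order $k^{-4}$ in the propagator is
$[(4/d-1)p^2-\tau]k^{-4}$. With a cutoff $\Lambda$, the vertex is therefore
$p^2[1+(\epsilon W/d)\ln\Lambda]+\tau[1-W\ln\Lambda]$. It follows that
\be
\eta=\frac{\epsilon W}{d},\qquad\theta=W+\eta=\frac{4W}{d}.\label{Abulk}
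\ee

{\it The exponent $\eta_\parallel$.} Near the wall,
$\phi({\bf r},z)\sim z^s\phi_s({\bf r})$ with $s=(\eta_\parallel-\eta)/2$
\cite{D86}. In the manner of Ref.~\cite{BM}, we find $s$ from the solution
$\psi=z^s$ of the Dyson equation
\be
-\psi''(z)+\int_{z'>0}d^dx'\,V({\bf x}-{\bf x}')\,G({\bf x},{\bf x}')\,
\psi(z')=0.\label{Dyson}
\ee
To first order we insert $\psi_0=z^{s_0}$ in the integral, with $s_0=0$ for
the special and $s_0=1$ for the ordinary transition.

For the direct part of $G$, integration over ${\bf r}'$ gives the kernel
\be
\frac{V_0}{(d-2)\Omega_d}\,
\frac{\pi^{(d-1)/2}\,\Gamma(3/2)}{\Gamma(d/2+1)}\,|z-z'|^{-3}
=\frac{d-4}{d}\,W\,|z-z'|^{-3}.
\ee
The regularized integral of $|z-z'|^{-3}z'^{s_0}$ over the whole line is
zero. The integral over $z'>0$ is thus minus that over $z'<0$, and equals
$\mp z^{s_0-2}/2$. The direct part contributes $\mp(d-4)Wz^{s_0-2}/(2d)$.

The image part contributes $\pm V_0Jz^{s_0-2}/[(d-2)\Omega_d]$, where
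\be
J=\int_{y_z>0}d^dy\;y_z^{s_0}\,|{\bf y}-{\bf e}|^{-4}\,
|{\bf y}+{\bf e}|^{2-d}
\ee
and ${\bf e}$ is the unit normal. The inversion
${\bf y}+{\bf e}=2({\bf h}+{\bf e})/|{\bf h}+{\bf e}|^2$ maps the unit ball
$h<1$ onto the half-space. Under it,
$|{\bf y}-{\bf e}|=2h/|{\bf h}+{\bf e}|$,
$y_z=(1-h^2)/|{\bf h}+{\bf e}|^2$ and
$d^dy=2^d|{\bf h}+{\bf e}|^{-2d}d^dh$. Hence
\be
J=\frac14\int_{h<1}\frac{d^dh}{h^4}\,
\frac{(1-h^2)^{s_0}}{|{\bf h}+{\bf e}|^{d-2+2s_0}}=\frac{\Omega_d}{4(d-4)}.
\ee
The last step holds because the second fraction in the integrand is the
Newton kernel for $s_0=0$ and the Poisson kernel for $s_0=1$. Both are
harmonic in the ball, so their spherical averages equal one. The image part
is therefore $\pm Wz^{s_0-2}/2$.

Adding the two parts in Eq.~(\ref{Dyson}), we find
$s(s-1)=\pm2W/d=\pm\theta/2$. Thus $s=s_0-\theta/2$ in both cases, and
\be
\eta_\parallel^{sp}=\eta_\parallel^{ord}-2=\eta-\theta=-W.\label{Aeta}
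\ee

{\it The operator $\phi_s^2$.} Its dimension is $x_2=d-2+\eta_\parallel+E$.
The term $\eta_\parallel$ accounts for the self-energies of the two legs.
The term $E$ is the coefficient of the logarithm in the exchange integral
\be
\int_{z,z'>0}d^dx\,d^dx'\,\rho({\bf x})\,V({\bf x}-{\bf x}')\,\rho({\bf x}'),
\qquad\rho({\bf x})=\langle\phi_s(0)\phi({\bf x})\rangle_0\,\psi_0(z).
\ee
From Eq.~(\ref{G}), with ${\bf n}={\bf x}/x$,
\be
\rho^{sp}=\frac{2x^{2-d}}{(d-2)\Omega_d},\qquad
\rho^{ord}=\frac{2({\bf n}\cdot{\bf e})^2x^{2-d}}{\Omega_d}.\label{rho}
\ee
Let $\pi-\omega$ be the angle between ${\bf n}$ and ${\bf n}'$. The radial
integrals give $\int dx/x$ multiplied by
\be
F(\omega)=\int_0^\infty\frac{y\,dy}{(1+y^2+2y\cos\omega)^2}
=\frac{1-\omega\cot\omega}{2\sin^2\omega}.
\ee
By rotation invariance we may average over the direction of ${\bf e}$ at
fixed ${\bf n}$ and ${\bf n}'$. Both vectors lie in the half-space when the
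projection of ${\bf e}$ on their plane falls in a sector of angle $\omega$,
which has probability $\omega/2\pi$. The fourth moment of the length of this
projection is $8/[d(d+2)]$. The average of
$({\bf n}\cdot{\bf e})^2({\bf n}'\cdot{\bf e})^2$ restricted to the sector is
therefore $Q(\omega)/[2\pi d(d+2)]$, where
\be
Q(\omega)=8\int_0^\omega\sin^2\chi\,\sin^2(\omega-\chi)\,d\chi
=\omega(3-2\sin^2\omega)-3\sin\omega\cos\omega.
\ee
Let $\langle\cdots\rangle$ denote the normalized average over $0<\omega<\pi$
with weight $\sin^{d-2}\omega$. Then
\be
E^{sp}=\frac{2V_0}{\pi(d-2)^2}\langle\omega F\rangle,\qquad
E^{ord}=\frac{2V_0}{\pi d(d+2)}\langle QF\rangle.
\ee
Put $M_p=\int_0^\pi\sin^p\omega\,d\omega$. Symmetry about $\pi/2$ and
integration by parts give
\be
\int_0^\pi\omega\sin^p\omega\,d\omega=\frac\pi2M_p,\qquad
\int_0^\pi\omega^2\cot\omega\,\sin^p\omega\,d\omega=-\frac\pi pM_p,\qquad
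\frac{M_{d-4}}{M_{d-2}}=\frac{d-2}{d-3}.
\ee
With these formulas,
\bea
\langle\omega F\rangle&=&\frac\pi4\Big(1+\frac{2}{d-4}\Big)\frac{d-2}{d-3}
=\frac{\pi(d-2)^2}{4(d-3)(d-4)},\nonumber\\
\langle QF\rangle&=&\frac\pi4\Big[\Big(6+\frac{6}{d-4}\Big)\frac{d-2}{d-3}
-5-\frac{4}{d-2}\Big]=\frac{\pi d(d+2)}{4(d-2)(d-4)}.
\eea
Hence $E^{sp}=(d-2)W/(d-3)$ and $E^{ord}=W$. Together with Eq.~(\ref{Aeta}),
this gives
\be
y_c=d-1-x_2^{sp}=1-\frac{W}{d-3},\qquad x_2^{ord}=d.\label{Ayc}
\ee
The second equality is the cancellation quoted in the main text. The pole in
the first lies at the dimension where the surface $\phi^4$ vertex of the
Gaussian theory becomes marginal, and does not affect the expansion about
$d=4$. Dividing the terms of order $W$ in Eqs.~(\ref{Abulk}), (\ref{Aeta})
and (\ref{Ayc}) by $\theta=4W/d$, we obtain Eq.~(\ref{R}).

\renewcommand{\theequation}{A2.\arabic{equation}}
\section*{Appendix 2}
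\setcounter{equation}{0}

Let $m=0$. The logarithm of the correlation function of $L$ chains that start
at one point of the wall is a sum of connected clusters. Up to second order,
a cluster contains either one $b$ line or at most two contact vertices. It
therefore involves at most three chains, so that
\be
x_L=Lx_1+\binom L2(x_2-2x_1)+\binom L3\kappa+O_3.\label{cluster}
\ee
Here $x_1=(d-2+\eta_\parallel)/2$. Closed loops vanish at $m=0$, so the
two-leg vertex has the same graphs as $\phi_s^2$. This gives
$x_2^{sp}=d-1-y_c$ and $x_2^{ord}=d$.

The three-chain term first appears at order $T^2$. It can thus be evaluated
at $d=4$ and $b=0$, with the contact potential $T/K_4=8\pi^2T$. In such a
cluster one chain touches each of two others once. Averaging over these two
chains replaces each contact by the external potential $f=8\pi^2T\rho$. By
Eq.~(\ref{rho}),
\be
f^{sp}=\frac{4T}{x^2},\qquad f^{ord}=\frac{8T\cos^2\chi}{x^2},\qquad
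\cos\chi=\frac zx.
\ee
The potential $f$ shifts the dimension of a chain end by $s-s_0$, where $x^s$
is the radial dependence of the lowest solution of $(-\nabla^2+f)\psi=0$. The
connected term with two ordered contacts gives the part $s^{(2)}$ of $s$ that
is quadratic in $T$. There are three choices of the middle chain and two
orders of the contacts, so $\kappa=6s^{(2)}$.

At the special transition the solution does not depend on the angles, and
$s(s+2)=4T$. Hence $s^{(2)}=-2T^2$.

At the ordinary transition, $(s+1)^2$ is the lowest Dirichlet eigenvalue of
$1-\Delta_{S^3}+8T\cos^2\chi$ on the hemisphere. The normalized unperturbed
axisymmetric modes are $U_j=\sin[(j+1)\chi]/\sin\chi$ with odd $j$, and their
eigenvalues are $(j+1)^2$. Since $8T\cos^2\chi\,U_1=4TU_1+2TU_3$,
second-order perturbation theory gives
\be
(s+1)^2=4+4T-\frac{(2T)^2}{16-4}+O(T^3),\qquad s^{(2)}=-\frac{T^2}{3}.
\ee
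Setting $T=\delta/2$, we find $\kappa^{sp}=-3\delta^2$ and
$\kappa^{ord}=-\delta^2/2$. Equation (\ref{cluster}) then becomes
Eq.~(\ref{stars}).

As a check, the same argument in the bulk gives $s(s+2)=2T$ and
$\kappa=-3T^2$. At the pure fixed point, $T=\epsilon/4$, this reproduces the
known term $-\epsilon^2L^3/32$ of the bulk vertex dimension \cite{Dup}. For a
pure system with a boundary, the leading powers of $L$ are also accessible by
the semiclassical method of Ref.~\cite{CMR}.

\renewcommand{\theequation}{A3.\arabic{equation}}
\section*{Appendix 3}
\setcounter{equation}{0}

The surface scaling relations are \cite{D86}
\bea
&&\eta_\perp=\frac{\eta+\eta_\parallel}{2},\qquad
\gamma_1=\nu(2-\eta_\perp),\qquad\gamma_{11}=\nu(1-\eta_\parallel),
\nonumber\\
&&\beta_1=\frac\nu2(d-2+\eta_\parallel),\qquad
\delta_1=\frac{d+2-\eta}{d-2+\eta_\parallel},\qquad
\delta_{11}=\frac{d-\eta_\parallel}{d-2+\eta_\parallel}.
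\eea
Together with $\nu=2/a$ and Eqs.~(\ref{resm}) and (\ref{eta}), they give all
these exponents to second order. The configuration exponents of a grafted
chain are, up to $O_3$,
\bea
\gamma_1^{sp}&=&1+\frac{3\delta}{8}-\frac{\epsilon\delta}{16}
+\frac{5\delta^2}{64},\qquad
\gamma_{11}^{sp}=\frac12+\frac{3\delta}{8}-\frac{\epsilon\delta}{16}
-\frac{\delta^2}{32},\nonumber\\
\gamma_1^{ord}&=&\frac12+\frac\delta4-\frac{\epsilon\delta}{16}
+\frac{15\delta^2}{64},\qquad
\gamma_{11}^{ord}=-\frac12+\frac\delta8-\frac{\epsilon\delta}{16}
+\frac{9\delta^2}{32}.
\eea
A star with $L$ arms of length $N$, grafted by its core, has the partition
function \cite{Dup}
\be
Z\sim q^{LN}N^{\nu[L(d+2-\eta)/2-x_L]-L}.
\ee

\end{document}
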